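\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill\rule{1ex}{1.8ex}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp conditions for infinitely many normalized solutions\\ of fractional nonlinear scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count radial solutions of
$$(-\Delta)^s u+\mu u=g(u)\ \text{ in }\R^N,\qquad \int_{\R^N}u^2\,dx=m,$$
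where $N\ge2$, $s\in(0,1)$, $\mu>0$ is unknown, and $g$ is odd and continuous with $g(t)=o(t)$ at $0$.
For $L^2$ subcritical $g$, Cingolani, Gallo and Tanaka found one solution for $m>m_0$ and $k$ solutions above an unspecified mass.
We prove that $m>C(N,s)k^Nm_0$ suffices, and that $k^N$ is the exact order of the minimax thresholds.
We give a necessary and sufficient condition on $g$ near $0$ for infinitely many solutions to exist at every mass, and show that it remains sufficient with no growth restriction at infinity.
We also obtain infinitely many solutions at every mass when $g$ is $L^2$ supercritical at infinity, with no further condition near $0$.
For a wide class of nonlinearities it follows that either small masses carry no solution, or every mass carries infinitely many.
\end{abstract}

\tableofcontents

\section{Introduction}

The fractional nonlinear Schr\"odinger equation
$$i\partial_t\psi=(-\Delta)^s\psi-g(\psi),\qquad (t,x)\in\R\times\R^N,$$
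goes back to Laskin \cite{Las}, who built a path integral on L\'evy flights. It is now used as a model in nonlinear optics \cite{Lon} and for Bose--Einstein condensates. Its standing waves $e^{i\mu t}u(x)$ can be studied at a given frequency $\mu$, as in \cite{BL,FQT,BKS}, or at a given value of the conserved mass, as in \cite{CL,Jea97}. We take the second point of view and consider
$$
(P_m)\qquad (-\Delta)^su+\mu u=g(u)\ \text{ in }\R^N,\qquad \int_{\R^N}u^2\,dx=m,\qquad u\in H^s_r(\R^N),
$$
where $N\ge2$, $s\in(0,1)$ and $m>0$. We write $G(t)=\int_0^tg$,
$$p=2+\frac{4s}N,\qquad 2^*=\frac{2N}{N-2s},\qquad \kappa=\frac{N-2s}{N},$$
$$T(u)=\|(-\Delta)^{s/2}u\|_2^2,\qquad M(u)=\|u\|_2^2,\qquad V(u)=\int_{\R^N}G(u)\,dx.$$
The energy is $\mc L=\frac12T-V$ and the constraint is $\mc S_m=\{u\in H^s_r(\R^N)\mid M(u)=m\}$.

By a \emph{solution} of $(P_m)$ we mean a weak solution $(\mu,u)$ with $\mu>0$ which satisfies the Pohozaev identity
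\begin{equation}\label{poh}
\kappa T(u)+\mu m=2V(u).
\end{equation}
This is the class of solutions constructed in \cite{CGT}. The identity is automatic if $s>1/2$ or if $g$ is sufficiently H\"older continuous; see \cite{BKS} and \cite[Section 2]{CGT}.

Cingolani, Gallo and Tanaka \cite{CGT} studied $(P_m)$ under the following conditions:
\begin{itemize}
\item[(g1)] $g\in C(\R,\R)$ and $g(t)/t\to0$ as $t\to0$;
\item[(g2)] $g(t)/|t|^{p-1}\to0$ as $|t|\to\infty$;
\item[(g3)] $G(t_0)>0$ for some $t_0>0$;
\item[(g4)] $g(t)/(|t|^{p-2}t)\to+\infty$ as $t\to0$;
\item[(g5)] $g$ is odd.
\end{itemize}
Under (g1)--(g3) they obtain a solution for $m$ larger than
$$m_0=\inf\Big\{m>0 \Bigm| \inf_{\mc S_m}\mc L<0\Big\}.$$
Adding (g5), they find $k$ pairs of solutions above some mass $m_k$, whose size is not estimated. Adding also (g4), they find infinitely many solutions for every $m>0$ \cite[Theorem 1.3]{CGT}. The corresponding results for $s=1$ are in \cite{Shi,HT,JL19}. Recently Bieganowski and Schino \cite{BS} analysed the ground state threshold for general $s$. Their results give $m_0=0$ if $G(t)/|t|^p\to+\infty$ at $0$, and $m_0>0$ if this quotient is bounded above.

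In the $L^2$ supercritical case, infinitely many solutions are known under conditions of Ambrosetti--Rabinowitz or monotonicity type imposed on the whole real line; see \cite{BdV,IT,JL20} for $s=1$ and \cite{AS} for $s<1$. For $s=1$ and $N=2,3$, a positive solution is found in \cite{CGT26} assuming only power-like behaviour at $0$ and at infinity. When $g$ is subcritical at $0$ and supercritical at infinity, the existence results of \cite{Soa20,LZ} require a small mass, and for $s=1$ there is no positive solution of large mass \cite{JZZ}. For supercritical problems on graphs and in balls, infinitely many solutions at every mass were obtained in \cite{GW,Soa26}.

We address three questions left open by \cite[Theorem 1.3]{CGT}: how large $m_k$ is, what the exact form of (g4) is, and whether (g2) is needed. We shall use the weaker growth conditions
\begin{itemize}
\item[(g$*$)] $g(t)/|t|^{2^*-1}\to0$ as $|t|\to\infty$;
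\item[(g2$'$)] (g$*$) holds and $\limsup_{t\to+\infty}G(t)/t^p\le0$.
\end{itemize}
For $k\in\N$ let $m_k^*$ be the infimum of the masses $m$ such that $\{u\in\mc S_m\mid\mc L(u)<0\}$ contains a compact symmetric set of genus at least $k$. Thus $m_1^*=m_0$.

The exact form of (g4) involves one-dimensional transition layers. Write $G^\pm=\max\{\pm G,0\}$. For $t>0$ with $G(t)>0$, let $\mc W_t$ be the set of nondecreasing Lipschitz functions $w:\R\to[0,t]$ such that
$$w=0\text{ on }(-\infty,0],\qquad w=t\text{ on }[1,\infty),\qquad \int_0^1G^-(w(y))\,dy\le G(t).$$
We define
$$E(w)=\int_0^1\!\!\int_\R\frac{|w(y)-w(y-h)|^2}{h^{1+2s}}\,dy\,dh,\qquad
\Theta(t)=\sup_{w\in\mc W_t}\frac{G(t)}{t^{4s/N}E(w)},$$
and $\Theta(t)=0$ if $G(t)\le0$. Note that $\Theta(t)$ depends only on $G|_{[0,t]}$. Our condition is
\begin{itemize}
\item[(g4$'$)] $\limsup_{t\to0^+}\Theta(t)=+\infty$.
\end{itemize}
It is implied by (g4). If $s<1/2$, or if $G(t)\ge-C|t|^p$ near $0$, it is equivalent to
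$$\limsup_{t\to0^+}G(t)/t^p=+\infty .$$
For $s\ge1/2$ this equivalence fails in general; see Lemma \ref{L:theta} and Remark \ref{R:wells}.

\begin{theorem}\label{T1}
Assume \textnormal{(g1), (g2$'$), (g3), (g5)}. The following hold with constants $c,C>0$ depending only on $N$ and $s$.
\begin{itemize}
\item[\textnormal{(i)}] For $m>m_k^*$, problem $(P_m)$ has at least $k$ pairs of solutions with negative energy, and
$$m_k^*\le C\,k^N m_0\qquad\text{for all }k\in\N .$$
\item[\textnormal{(ii)}] If $\beta=\sup_{t>0}G(t)/t^p$ is finite, then $m_k^*\ge c\,k^N\beta^{-N/(2s)}$. If $s<1/2$ or $G\ge0$, then $m_k^*\ge c\,k^Nm_0$.
\item[\textnormal{(iii)}] We have $c\,(\sup\Theta)^{-N/(2s)}\le m_0\le C(\sup\Theta)^{-N/(2s)}$, and $m_0=0$ if and only if \textnormal{(g4$'$)} holds. If it holds, then for every $m>0$ there are solutions $(\mu_n,u_n)$ with $\mc L(u_n)<0$ and $\mc L(u_n)\to0$. If it fails, there is no solution for $m<\kappa^{N/(2s)}m_0$.
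\end{itemize}
\end{theorem}

Thus, when $m_0>0$, there are at least $(m/(Cm_0))^{1/N}-1$ pairs of solutions. The next theorem shows that the existence of infinitely many solutions needs no hypothesis away from $0$.

\begin{theorem}\label{T2}
Assume \textnormal{(g1), (g4$'$), (g5)}, with no restriction on the growth of $g$. Then for every $m>0$ problem $(P_m)$ has solutions $(\mu_n,u_n)$ such that
$$\mc L(u_n)\le0,\qquad \mu_n\to0,\qquad T(u_n)\to0,\qquad \|u_n\|_\infty\to0 .$$
\end{theorem}

There is a counterpart in which only the behaviour at infinity matters. Consider
\begin{itemize}
\item[(g6)] $\limsup_{t\to+\infty}G(t)/t^p=+\infty$, and there is $\gamma\in(p,2^*)$ such that $0\le g(t)t\le\gamma G(t)$ for large $t$;
\item[(g7)] $\displaystyle\lim_{t\to+\infty}\frac{g(t)t-pG(t)}{(G(t)/t^2)^{N/(2s)}}=+\infty$.
\end{itemize}
Condition (g6) implies (g$*$). Both conditions hold if $\alpha G(t)\le g(t)t\le\gamma G(t)$ and $G(t)>0$ for large $t$, with $p<\alpha\le\gamma<2^*$. They also hold if $G(t)=t^p\log t$ for large $t$.

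\begin{theorem}\label{T3}
Assume \textnormal{(g1), (g5), (g6)}. Then for almost every $m>0$ problem $(P_m)$ has solutions $(\mu_n,u_n)$ with $\mc L(u_n)\to+\infty$ and $\mu_n\to+\infty$. If \textnormal{(g7)} also holds, this is true for every $m>0$.
\end{theorem}

For example, if $g(t)=|t|^{q-2}t+|t|^{r-2}t$ with $2<q<p<r<2^*$, then every mass carries both sequences of solutions. Together the three theorems give the following alternative.

\begin{corollary}\label{C4}
Assume \textnormal{(g1), (g$*$), (g5)} and one of the following:
\begin{itemize}
\item[\textnormal{(A)}] $\limsup_{t\to+\infty}G(t)/t^p<+\infty$;
\item[\textnormal{(B)}] $g(t_n)\le0$ along some sequence $t_n\to+\infty$;
\item[\textnormal{(C)}] \textnormal{(g6)} and \textnormal{(g7)}.
\end{itemize}
If $\Theta$ is bounded, then $(P_m)$ has no solution for small $m$. If $\Theta$ is unbounded, then $(P_m)$ has infinitely many solutions for every $m>0$.
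\end{corollary}

The corollary covers every finite sum $g(t)=\sum a_i|t|^{q_i-2}t$ with $q_i\in(2,2^*)$. For such $g$, the second case occurs exactly when the lowest power is focusing and $L^2$ subcritical, or the highest power is focusing and $L^2$ supercritical.

Two points remain open. We do not know whether the alternative holds for every mass under (g1), (g$*$), (g5) alone. Also, Theorem \ref{T1}(ii) shows that the minimax thresholds have the right order, but it gives no upper bound for the number of solutions.

The main new step is to extract a single transition layer from an arbitrary function with negative energy, by an averaging argument, and then to repeat this layer on $k$ concentric rings. Test functions on rings go back to \cite{BL}. In place of the Lagrangian formulation and the augmented functional of \cite{Jea97,HT,CGT}, we use a dilation invariant functional, in the spirit of \cite{Wei,Med}. The truncation and localization in Theorem \ref{T2} follow ideas developed for sublinear problems in \cite{Wan,Kaj}. Theorem \ref{T3} uses the linking of \cite{BdV} and the monotonicity trick \cite{Str,Jea99}; its point is that at high levels the multiplier is positive for any mass. Condition (g7) is modelled on one in \cite{DS}.

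Section \ref{S2} collects preliminaries. Section \ref{S3} introduces the functional and estimates the thresholds $m_k^*$. Sections \ref{S4} and \ref{S5} deal with compactness and with the deformation flow. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}, and Theorem \ref{T3} and Corollary \ref{C4} in Section \ref{S7}.

\section{Preliminaries in $H^s_r(\R^N)$}\label{S2}

In Sections \ref{S2}--\ref{S5} we assume (g1), (g$*$) and (g5). In Sections \ref{S2} and \ref{S3}, the letters $c,C$ denote positive constants depending only on $N$ and $s$.

Let $H=H^s_r(\R^N)$, with norm $\|u\|^2=T(u)+M(u)$, and let $X=H\setminus\{0\}$. We write $u(x)=u(|x|)$. Up to a positive constant, $T(u)$ equals $\iint|u(x)-u(x')|^2|x-x'|^{-N-2s}\,dx\,dx'$, see \cite{DPV}. We use the inequalities of Sobolev, Gagliardo--Nirenberg and Hardy \cite{DPV,Her}:
$$\|u\|_{2^*}^2\le CT(u),\qquad\|u\|_p^p\le CT(u)M(u)^{2s/N},\qquad\int_{\R^N}\frac{u^2}{|x|^{2s}}\,dx\le CT(u).$$
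The symmetric decreasing rearrangement does not increase $T$ \cite{AL}, and it preserves the class of Lipschitz functions with compact support. The embedding $H\subset L^q(\R^N)$ is compact for $2<q<2^*$ \cite{Lio}. For the standard properties of the genus we refer to \cite{Rab}.

\begin{lemma}\label{L:rad}
For $u\in H$,
$$\iint_{0<r<r'<2r}\frac{|u(r)-u(r')|^2}{(r'-r)^{1+2s}}\,r^{N-1}\,dr\,dr'\le CT(u).$$
\end{lemma}
\begin{proof}
Let $|x|=r<r'<2r$. The part of the sphere $\{|x'|=r'\}$ within distance $2(r'-r)$ of $x$ has area at least $c(r'-r)^{N-1}$. So the integral of $|x-x'|^{-N-2s}$ over this sphere is at least $c(r'-r)^{-1-2s}$.
\end{proof}

Fix an orthonormal basis of $H$, and let $\Pi_n$ be the projection on the span of its first $n$ vectors.

\begin{lemma}\label{L:weak}
\begin{itemize}
\item[\textnormal{(i)}] If $u_n\in\mc S_m$ and $T(u_n)\to0$, then $V(u_n)\to0$.
\item[\textnormal{(ii)}] If $u_n\rightharpoonup u$ in $H$, then $V(u_n)\to V(u)$ and $\int g(u_n)(u_n-u)\to0$.
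\item[\textnormal{(iii)}] Given $m,\rho,\eps>0$, there is $n$ such that $|V(u)|<\eps$ for all $u\in\mc S_m$ with $T(u)\le\rho$ and $\Pi_nu=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $\delta>0$ we have $|g(t)|\le\delta(|t|+|t|^{2^*-1})+C_\delta|t|^{p-1}$. This gives (i), and also (ii) because $u_n\to u$ in $L^p$. If (iii) failed, we would get $u_n\rightharpoonup0$ with $|V(u_n)|\ge\eps$, against (ii).
\end{proof}

\section{Dilation invariant formulation and geometry of $\Phi$}\label{S3}

\subsection{The functional $\Phi$}

Fix $m>0$. For $u\in X$ let $\pi(u)=u(\cdot/\tau)$, where $\tau^N=m/M(u)$. The map $\pi:X\to\mc S_m$ is odd and continuous. Set
$$Y(u)=T(\pi u)=T(u)\Big(\frac m{M(u)}\Big)^{\kappa},\qquad Q(u)=\frac{2V(u)}{T(u)M(u)^{2s/N}},$$
\begin{equation}\label{Phi}
\Phi(u)=\mc L(\pi u)=\frac12Y(u)-m\frac{V(u)}{M(u)}=\frac12Y(u)\big(1-m^{2s/N}Q(u)\big).
\end{equation}
These functionals are even, of class $C^1$ on $X$, and invariant under the dilations $u\mapsto u(\cdot/\tau)$. For $u\in\mc S_m$ and $\varphi\in H$, differentiation gives
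\begin{equation}\label{dPhi}
\Phi'(u)\varphi=\int_{\R^N}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}\varphi+\mu(u)\int_{\R^N}u\varphi-\int_{\R^N}g(u)\varphi,
\end{equation}
where
\begin{equation}\label{mu}
m\,\mu(u)=2V(u)-\kappa T(u)=\frac{2s}NT(u)-2\mc L(u).
\end{equation}
The first equality in \eqref{mu} is \eqref{poh}. Hence \emph{every critical point $u\in\mc S_m$ of $\Phi$ with $\mu(u)>0$ is a solution of $(P_m)$}. In particular this applies to every critical point with $\mc L(u)\le0$.

By \eqref{Phi}, the set $\{\Phi<0\}$ equals $\{Q>m^{-2s/N}\}$. Therefore
\begin{equation}\label{mk}
m_k^*=\Lambda_k^{-N/(2s)},\qquad \Lambda_k=\sup_{A}\min_{u\in A}Q^+(u),
\end{equation}
where $A$ runs over the compact symmetric subsets of $X$ of genus at least $k$. We use the conventions $0^{-1}=\infty$ and $\infty^{-1}=0$. Note that $\Lambda_1=\sup_XQ^+$.

\subsection{Transition layers and rings}

\begin{lemma}\label{L:theta}
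Let $t>0$ and $G(t)>0$. Then $E(w)\ge t^2/4$ for all $w\in\mc W_t$, and
$$\frac{c}{\omega(d)}\,\frac{G(t)}{t^p}\le\Theta(t)\le4\,\frac{G(t)}{t^p},\qquad d=\max\Big\{1,\frac{\max_{[0,t]}G^-}{G(t)}\Big\},$$
where $\omega(d)$ equals $1$, $1+\log d$ or $d^{2s-1}$ according as $s<\frac12$, $s=\frac12$ or $s>\frac12$.
\end{lemma}
\begin{proof}
For $0<h<1$ the function $w-w(\cdot-h)$ is nonnegative, is supported in $[0,2]$, and has integral $th$. So its squared $L^2$ norm is at least $t^2h^2/2$. This gives $E(w)\ge t^2/4$ and the upper bound.

The function $w(y)=t\min\{dy^+,1\}$ belongs to $\mc W_t$ and satisfies $w-w(\cdot-h)\le t\min\{1,dh\}$. Hence $E(w)\le t^2\int_0^1\min\{1,dh\}h^{-2s}dh\le Ct^2\omega(d)$.
\end{proof}

\begin{remark}\label{R:wells}\rm
For $s\ge1/2$, condition (g4$'$) is strictly stronger than $\limsup_{t\to0^+}G(t)/t^p=+\infty$. Fix $q\in(2,p)$ and $t_j=10^{-j}$. Let $G$ be even and, on $(0,\infty)$, a sum of rescaled smooth wells and humps. The $j$-th well is supported in $[t_j/5,3t_j/5]$ and equals $-t_j^q$ on $[t_j/4,t_j/2]$. The $j$-th hump is supported in $[3t_j/5,t_j]$ and has height $t_j^p\log j$. Then (g1) holds and $G/t^p$ is unbounded near $0$.

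If $t$ lies in the $j$-th hump, any $w\in\mc W_t$ crosses $[t_j/4,t_j/2]$ within a length $\ell_j=t_j^{p-q}\log j$. For $h\ge2\ell_j$ we thus have $w-w(\cdot-h)\ge t_j/4$ on a set of measure at least $h/2$. So $E(w)\ge ct_j^2\int_{2\ell_j}^1h^{-2s}dh$, which for large $j$ is at least a positive multiple of $jt_j^2$. Hence $\Theta(t)\to0$ as $t\to0^+$.
\end{remark}

Let $\Sigma_k=\{\xi\in\R^k\mid\sum_j|\xi_j|=1\}$, a symmetric set of genus $k$.

\begin{lemma}\label{L:rings}
Let $G(t)>0$, $w\in\mc W_t$ and $k\in\N$. There is an odd continuous map $\xi\mapsto v_\xi$ from $\Sigma_k$ to $X$ such that $|v_\xi|\le t$ and
$$M(v_\xi)\le Ct^2,\qquad V(v_\xi)\ge cG(t),\qquad ct^2\le T(v_\xi)\le Ck^{2s}E(w).$$
In particular $Q(v_\xi)\ge c\,k^{-2s}\,G(t)/(t^{4s/N}E(w))$.
\end{lemma}
\begin{proof}
We parametrize sign patterns as in \cite{HR}. Put $r_0=1$ and $r_j=r_{j-1}+|\xi_j|$, so that $r_k=2$, and define
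$$\phi_\xi(r)=\sum_{j=1}^k\operatorname{sgn}(\xi_j)\big(\min\{r-r_{j-1},\,r_j-r\}\big)^+ .$$
This function is $1$-Lipschitz and vanishes outside $[1,2]$. It is odd in $\xi$ and continuous in $\xi$ for the uniform norm. With $W(y)=w(y)-w(-y)$ and $\lambda=2^{N+2}k$, set
$$v_\xi(x)=W\big(\lambda\phi_\xi(|x|)\big).$$
The functions $v_\xi$ are bounded in $H^1$ and depend continuously on $\xi$ in $L^2$. By interpolation they depend continuously on $\xi$ in $H$. Clearly $|v_\xi|\le t$ and $M(v_\xi)\le Ct^2$.

The interval $[1,2]$ is a union of at most $2k$ intervals on each of which $|\phi_\xi|$ is affine with slope $\pm1$. So for every Borel function $f\ge0$,
\begin{equation}\label{cov}
\int_1^2f(\lambda|\phi_\xi(r)|)\,dr\le\frac{2k}\lambda\int_0^\infty f(y)\,dy=2^{-N-1}\int_0^\infty f(y)\,dy .
\end{equation}
Taking $f=1_{[0,1)}$, we see that $|v_\xi(r)|=t$ on a subset of $[1,2]$ of length at least $7/8$. By the Sobolev inequality, $T(v_\xi)\ge ct^2$. Taking $f=G^-(w)$, which vanishes on $[1,\infty)$, we get
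$$\int_1^2G(v_\xi(r))r^{N-1}dr\ge\frac78G(t)-2^{N-1}2^{-N-1}G(t)=\frac58G(t).$$

Since $W$ is nondecreasing, we have $|v_\xi(x+z)-v_\xi(x)|\le\Delta_h(\lambda|\phi_\xi(|x|)|)$, where $h=\lambda|z|$ and $\Delta_h(y)=W(y+h)-W(y-h)$ is even in $y$. As $v_\xi$ is supported in $\{1\le|x|\le2\}$, it follows that
$$T(v_\xi)\le C\lambda^{2s}\int_0^\infty\!\!\int_1^2\Delta_h(\lambda|\phi_\xi(r)|)^2\,dr\,\frac{dh}{h^{1+2s}} .$$
The range $h\ge1$ contributes at most $Ct^2\le CE(w)$ to the double integral. For $h<1$ we use \eqref{cov} and $\|\Delta_h\|_{L^2(\R)}\le4\|w-w(\cdot-h)\|_{L^2(\R)}$, and obtain again at most $CE(w)$.
\end{proof}

Conversely, every function with $Q>0$ contains a good layer.

\begin{lemma}\label{L:extract}
For every $u\in X$ we have $Q(u)\le C\sup_{t>0}\Theta(t)$.
\end{lemma}
\begin{proof}
We may assume $V(u)>0$. By density and rearrangement, and because $G$ is even, we may also assume that $u=u(r)$ is nonnegative, nonincreasing, Lipschitz and compactly supported. Let $\nu=2/(N-2s)$. For $r>0$ define the nondecreasing Lipschitz function
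$$w_r(y)=0\ \ (y\le0),\qquad w_r(y)=u(ry^{-\nu})\ \ (0<y\le1),\qquad w_r(y)=u(r)\ \ (y\ge1).$$
Put $P=\int_0^\infty G^+(u(r))r^{N-1}dr$, so that $P\ge cV(u)$.

\textbf{Step 1:} \emph{the negative part.} Since $V(u)>0$ and $\nu N>1$,
\begin{equation}\label{av1}
\int_0^\infty\!\!\int_0^1G^-(w_r(y))\,dy\;r^{N-1}dr=\int_0^1y^{\nu N}dy\int_0^\infty G^-(u(r))r^{N-1}dr\le\frac P2 .
\end{equation}

\textbf{Step 2:} \emph{the kinetic part.} We claim that, for some $C_1=C_1(N,s)$,
\begin{equation}\label{av2}
\int_0^\infty E(w_r)\,r^{N-1-2s}dr\le C_1T(u).
\end{equation}
For $1\le\lambda\le\infty$ let
$$D(\lambda)=\int_0^\infty|u(r)-u(\lambda r)|^2r^{N-1-2s}dr,$$
where $u(\infty)=0$. Then $D(\lambda)\le D(\infty)\le CT(u)$ by Hardy's inequality. Lemma \ref{L:rad}, with $r'=\lambda r$, gives $\int_1^2D(\lambda)(\lambda-1)^{-1-2s}d\lambda\le CT(u)$.

Set $\lambda(h)=(1-h)^{-\nu}$ for $0<h<1$ and $\lambda(h)=\infty$ for $h\ge1$. Where $\lambda(h)\le2$, the change of variable $h\mapsto\lambda(h)-1$ is bi-Lipschitz. Therefore
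$$J:=\int_0^\infty D(\lambda(h))\,\frac{dh}{h^{1+2s}}\le CT(u).$$

Now fix $h\in(0,1)$ and consider $\int_0^\infty|w_r(y)-w_r(y-h)|^2r^{N-1-2s}dr$. It vanishes unless $0<y<2$. For $0<y\le1$, the substitution $r\mapsto ry^\nu$ shows that it equals $y^2D(\lambda(h/y))$. For $1<y<2$ it is at most $D(\lambda(h))$, because $w_r(y-h)\ge w_r(1-h)$. Integrating in $h$ and $y$, we bound the left side of \eqref{av2} by $(\int_0^1y^{2-2s}dy+1)J$. This proves the claim.

\textbf{Step 3:} \emph{choice of the radius.} By \eqref{av1} and \eqref{av2},
$$\int_0^\infty\Big[G^+(u(r))-\int_0^1G^-(w_r)\,dy-\frac{P\,E(w_r)}{4C_1T(u)\,r^{2s}}\Big]r^{N-1}dr\ge\frac P4>0 .$$
Choose $r$ at which the bracket is positive, and let $t=u(r)$. Then $G(t)>0$, $w_r\in\mc W_t$, and $G(t)/E(w_r)\ge cV(u)/(T(u)r^{2s})$. Since $u$ is nonincreasing, $t^2r^N\le CM(u)$. Hence
$$\Theta(t)\ge\frac{cV(u)}{T(u)\,(t^2r^N)^{2s/N}}\ge cQ(u).$$
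\end{proof}

\subsection{The thresholds $m_k^*$}

The lower bound for $m_k^*$ comes from a Gagliardo--Nirenberg inequality which improves on sets of large genus. We use a partition adapted to the function, in the manner of \cite{BiS}.

\begin{lemma}\label{L:width}
Every compact symmetric set $A\subset X$ of genus at least $k$ contains a function $u$ with
$$\|u\|_p^p\le Ck^{-2s}\,T(u)M(u)^{2s/N}.$$
\end{lemma}
\begin{proof}
By the Gagliardo--Nirenberg inequality we may assume that $k$ is larger than a constant depending on $N$ and $s$.

\textbf{Step 1:} \emph{choice of $u$.} For $u\in X$ and $1\le j\le k-1$, choose $r_j$ with $\int_{B_{r_j}}|u|^p=\frac jk\|u\|_p^p$, and set $f_j(u)=\int_{B_{r_j}}|u|^{p-1}u$. If $r_j$ is replaced by another radius, the last integral changes by at most the change in $\int_{B_{r_j}}|u|^p$. So $f_j$ is well defined and continuous, and it is odd. Hence some $u\in A$ satisfies $f_1(u)=\dots=f_{k-1}(u)=0$.

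The desired inequality is invariant under $u\mapsto a\,u(\cdot/\tau)$, so we normalize $T(u)=M(u)=1$. Put $P=\|u\|_p^p$. We may assume $P\ge k^{-2s}$. Let $I_j=(r_{j-1},r_j)$ for $2\le j\le k-1$. On the shell $\{|x|\in I_j\}$, both $(u^+)^p$ and $(u^-)^p$ have integral $P/(2k)$. Consequently
\begin{equation}\label{osc}
\int_{|x|\in I_j}|u-a|^p\,dx\ge\frac P{2k}\qquad\text{for every }a\in\R .
\end{equation}

\textbf{Step 2:} \emph{thin shells.} Let $I$ be an interval of length $\ell$. Denote by $\bar u$ the mean of $u(r)$ on $I$, and let $[u]_I^2=\iint_{I\times I}|u(r)-u(r')|^2|r-r'|^{-1-2s}dr\,dr'$. The one-dimensional Gagliardo--Nirenberg and Poincar\'e inequalities read
$$\int_I|u-\bar u|^pdr\le C[u]_I^{2/N}\|u-\bar u\|_{L^2(I)}^{p-2/N},\qquad\|u-\bar u\|_{L^2(I)}\le\min\big\{\|u\|_{L^2(I)},\,\ell^s[u]_I\big\}.$$
Indeed, $\frac12-\frac1p=\frac{s}{N+2s}$ and $\frac p{N+2s}=\frac2N$. So the first follows on the unit interval from $H^{s/(N+2s)}\subset L^p$, interpolation and the second, and it is scale invariant.

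Call $I=(b-\ell,b)$ \emph{thin} if $\ell\le b/2$, and then put $e_I=b^{N-1}([u]_I^2+\|u\|_{L^2(I)}^2)$. By Lemma \ref{L:rad}, $\sum e_I\le C$ for any family of disjoint thin intervals. For thin $I$, the inequalities above give
\begin{equation}\label{thin}
\int_{|x|\in I}|u-\bar u|^pdx\le C\,e_I^{p/2}\Big(b^{-(N-1)}\min\{1,\ell\}^{N-1+2s}\Big)^{2s/N}.
\end{equation}

\textbf{Step 3:} \emph{most $I_j$ are thin.} For thin intervals of length $1$, estimate \eqref{thin} also holds with $u$ in place of $u-\bar u$, since $|\bar u|\le\|u\|_{L^2(I)}$. Summing, we get $\int_{|x|>r}|u|^p\le Cr^{-2s(N-1)/N}$ for $r\ge1$. The H\"older and Sobolev inequalities give $\int_{B_r}|u|^p\le Cr^{N(1-p/2^*)}$. Since $P/k\ge k^{-3}$, we conclude that $k^{-C}\le r_1<r_{k-1}\le k^C$.

So at most $C\log k$ of the $I_j$ fail to be thin. As $k$ is large, at least $k/4$ of them are thin and satisfy $e_{I_j}\le C/k$.

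\textbf{Step 4:} \emph{counting.} For each of these intervals, \eqref{osc} and \eqref{thin} yield
$$\Big(\frac bR\Big)^{N-1}\le\min\{1,\ell\}^{N-1+2s},\qquad\text{where }R^{N-1}=\frac{C}{kP^{N/(2s)}} .$$
Thus $b\le R$ and $\ell\ge(b/R)^\alpha$, with $\alpha=\frac{N-1}{N-1+2s}<1$. In particular $\int_{I_j}(R/r)^\alpha dr\ge1$. Summing over these intervals, we get $k/4\le R/(1-\alpha)$. This means $k^NP^{N/(2s)}\le C$, that is, $P\le Ck^{-2s}$.
\end{proof}

\begin{proposition}\label{P:thr}
For every $k\in\N$,
$$c\,k^{-2s}\sup\Theta\le\Lambda_k\le Ck^{-2s}\sup_{t>0}\frac{G^+(t)}{t^p},\qquad\Lambda_1\le C\sup\Theta .$$
Moreover, $(P_m)$ has no solution if $m<\kappa^{N/(2s)}m_0$.
\end{proposition}
\begin{proof}
The three inequalities follow from Lemmas \ref{L:rings}, \ref{L:width} and \ref{L:extract}, respectively. If $(\mu,u)$ is a solution, then \eqref{poh} gives $\kappa T(u)\le2V(u)\le\Lambda_1T(u)m^{2s/N}$. So $m\ge\kappa^{N/(2s)}m_0$ by \eqref{mk}.
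\end{proof}

\section{Palais--Smale condition}\label{S4}

From now on constants may depend on $g$ and $m$. For $u\in X$ and $\varphi\in H$ we set
$$\|\varphi\|_u^2=\frac{T(\varphi)}{T(u)}+\frac{M(\varphi)}{M(u)},\qquad|d\Phi|(u)=\sup_{\|\varphi\|_u\le1}\Phi'(u)\varphi .$$
The norm $\|\varphi\|_u$ does not change when $u$ and $\varphi$ are dilated by the same factor. Hence the continuous function $|d\Phi|$ is dilation invariant. We call $(u_n)\subset\mc S_m$ a \emph{$(PS)_b$ sequence} if $\Phi(u_n)\to b$ and $|d\Phi|(u_n)\to0$. Any sequence in $X$ with these two properties is mapped by $\pi$ to a $(PS)_b$ sequence.

\begin{proposition}\label{P:PS}
Let $(u_n)$ be a $(PS)_b$ sequence.
\begin{itemize}
\item[\textnormal{(i)}] If $T(u_n)$ is bounded and $\liminf\mu(u_n)>0$, then a subsequence converges in $H$ to a solution of $(P_m)$ with energy $b$.
\item[\textnormal{(ii)}] Under \textnormal{(g6)} there are $c,C>0$, depending only on $N$, $s$ and $g$, such that $\liminf\mu(u_n)\ge c\,b/m-C$.
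\item[\textnormal{(iii)}] Under \textnormal{(g6)} and \textnormal{(g7)}, $T(u_n)$ is bounded.
\end{itemize}
\end{proposition}
\begin{proof}
Write $T_n$, $V_n$, $\mu_n$ for $T(u_n)$, $V(u_n)$, $\mu(u_n)$.

(i) By \eqref{mu} and Lemma \ref{L:weak}(i), $T_n$ stays away from $0$. So $\Phi'(u_n)\to0$ in $H^*$. Along a subsequence, $u_n\rightharpoonup u$ and $\mu_n\to\mu>0$. Testing \eqref{dPhi} with $u_n-u$ and using Lemma \ref{L:weak}(ii), we get $T(u_n-u)+\mu M(u_n-u)\to0$. Thus $u_n\to u\in\mc S_m$, with $\Phi'(u)=0$ and $\mu(u)=\mu>0$.

(ii) Since $\|u_n\|_{u_n}=\sqrt2$, we have $\Phi'(u_n)u_n\to0$, that is,
\begin{equation}\label{neh}
T_n+m\mu_n=\int_{\R^N}g(u_n)u_n+o(1).
\end{equation}
By (g1) and (g6), $g(t)t\le\gamma G(t)+C_0t^2$ on $\R$. So $T_n+m\mu_n\le\gamma V_n+C_0m+o(1)$. By \eqref{mu},
$$2V_n=\kappa T_n+m\mu_n,\qquad T_n=\frac N{2s}\big(m\mu_n+2\mc L(u_n)\big).$$
Substituting, we obtain
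$$(\gamma-p)\,m\mu_n\ge4\Big(1-\frac\gamma{2^*}\Big)\mc L(u_n)-\frac{4s}NC_0m+o(1).$$

(iii) Let $\widetilde G(t)=g(t)t-pG(t)$. By \eqref{neh} and \eqref{mu}, $\int\widetilde G(u_n)=\frac{4s}N\mc L(u_n)+o(1)$. There is $R_0$ such that $G,\widetilde G>0$ for $|t|\ge R_0$, while $|\widetilde G(t)|\le Ct^2$ for $|t|\le R_0$. Hence $\int_{|u_n|\ge R_0}\widetilde G(u_n)$ is bounded. By (g7) and the H\"older and Sobolev inequalities, for $R$ large and independent of $n$,
$$\int_{|u_n|\ge R}G(u_n)\le\Big(\int_{|u_n|\ge R}\Big(\frac{G(u_n)}{u_n^2}\Big)^{N/(2s)}\Big)^{2s/N}\|u_n\|_{2^*}^2\le\frac14T_n .$$
Since $|G(t)|\le C_Rt^2$ for $|t|\le R$, it follows that $\frac14T_n\le\mc L(u_n)+C_Rm$.
\end{proof}

\section{Construction of a deformation flow}\label{S5}

Let $\zeta(\theta)$ be a $C^1$ curve in $X$ with $\|\dot\zeta\|_\zeta\le1$. By the Cauchy--Schwarz inequality, $\log T(\zeta)$ and $\log M(\zeta)$ are $2$-Lipschitz in $\theta$. Therefore
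\begin{equation}\label{speed}
\Big|\frac d{d\theta}\log Y(\zeta(\theta))\Big|\le4,\qquad\|\dot\zeta(\theta)\|\le e^{|\theta-\theta'|}\|\zeta(\theta')\|\quad\text{for all }\theta,\theta'.
\end{equation}

\begin{lemma}\label{L:flow}
Let $F\subset U$ be symmetric subsets of $X$, with $F$ closed in $X$, $U$ open, and $|d\Phi|>0$ on $F$. There is a continuous map $\eta:[0,\infty)\times X\to X$, odd in $u$, such that:
\begin{itemize}
\item[\textnormal{(a)}] $\eta(\theta,u)=u$ if $\theta=0$ or $u\notin U$;
\item[\textnormal{(b)}] each trajectory is of class $C^1$, with $\|\dot\eta\|_\eta\le1$ and $\frac d{d\theta}\Phi(\eta)\le0$;
\item[\textnormal{(c)}] $\frac d{d\theta}\Phi(\eta)\le-\frac12|d\Phi|(\eta)$ whenever $\eta\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $u\in F$ has an open neighbourhood $O_u\subset U$ and a vector $z_u\in H$ such that $\|z_u\|_v<1$ and $\Phi'(v)z_u>\frac12|d\Phi|(v)$ for all $v\in O_u$. Assign the vector $0$ to the open set $X\setminus F$. Gluing these vectors by a locally Lipschitz partition of unity, we get a vector field $Z$, which we replace by $\frac12(Z(u)-Z(-u))$.

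Then $Z$ is odd and locally Lipschitz, vanishes outside $U$, and satisfies $\|Z(u)\|_u\le1$ and $\Phi'(u)Z(u)\ge0$. On $F$ we have $\Phi'(u)Z(u)\ge\frac12|d\Phi|(u)$. Let $\eta$ be the flow of $-Z$. On bounded time intervals the speed in $H$ is bounded, by \eqref{speed}, and $M(\eta)$ stays away from $0$. So the flow is global.
\end{proof}

\section{Minimax critical points with nonpositive energy}\label{S6}

\begin{lemma}\label{L:coer}
Assume \textnormal{(g1), (g2$'$), (g5)}. Then $\Phi$ is bounded below, and every $(PS)_b$ sequence with $b<0$ has a subsequence converging to a solution. For each $\eps>0$, the compact symmetric subsets of $\{\Phi\le-\eps\}$ have uniformly bounded genus.
\end{lemma}
\begin{proof}
For every $\delta>0$ we have $G(t)\le\delta|t|^p+C_\delta t^2$. By the Gagliardo--Nirenberg inequality, $\Phi\ge\frac14Y-C$. Since $m\mu(u)\ge-2\mc L(u)$, Proposition \ref{P:PS}(i) applies when $b<0$. On $\{\Phi\le-\eps\}$ the function $Y$ is bounded and $V\circ\pi\ge\eps$. By Lemma \ref{L:weak}(iii), for some $n$ the odd map $\Pi_n\circ\pi$ has no zero on this set.
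\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1:} \emph{the estimates.} The inequalities for $m_0$ and $m_k^*$ follow from \eqref{mk} and Proposition \ref{P:thr}. For the last one in (ii), note that $\sup\Theta\ge c\beta$ if $s<1/2$ or $G\ge0$, by Lemma \ref{L:theta}. By the same lemma and (g2$'$), $\Theta$ is bounded on $[\eps,\infty)$ for each $\eps>0$. So $m_0=0$ if and only if (g4$'$) holds. The nonexistence statement is in Proposition \ref{P:thr}.

\textbf{Step 2:} \emph{minimax values.} Let $m>m_k^*$ and
$$b_j=\inf\Big\{\max_A\Phi\Bigm|A\subset X\text{ compact and symmetric},\ \genus(A)\ge j\Big\}.$$
Then $-\infty<b_1\le\dots\le b_k<0$. For $b<0$, the set $K_b$ of critical points of $\Phi$ in $\mc S_m$ at level $b$ is compact, by Lemma \ref{L:coer}. We show that
\begin{equation}\label{LS}
b_j=b_{j+l}=b<0,\quad l\ge0\qquad\Longrightarrow\qquad\genus(K_b)\ge l+1 .
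\end{equation}
Since a finite symmetric subset of $X$ has genus at most $1$, this gives $k$ pairs of solutions.

Let $O$ be a symmetric open neighbourhood of $K_b$ in $\mc S_m$ with $\genus(\overline O)=\genus(K_b)$. We take $O=\emptyset$ if $K_b=\emptyset$. There is $\delta\in(0,1)$ with the following property: if $\zeta:[0,\delta]\to X$ is a $C^1$ curve with $\|\dot\zeta\|_\zeta\le1$ and $\pi(\zeta(0))\notin O$, then $|d\Phi|\ge\delta$ at all points of $\zeta$ where $|\Phi-b|\le\delta$.

Indeed, otherwise we find such curves $\zeta_n$ and times $\theta_n\to0$ with $\Phi(\zeta_n(\theta_n))\to b$ and $|d\Phi|(\zeta_n(\theta_n))\to0$. After dilating each curve, we may assume $\zeta_n(\theta_n)\in\mc S_m$. A subsequence then converges to some $v\in K_b$. By \eqref{speed}, also $\zeta_n(0)\to v$. So $\pi(\zeta_n(0))\in O$ for large $n$, a contradiction.

Apply Lemma \ref{L:flow} with $F=\{|\Phi-b|\le\delta,\ |d\Phi|\ge\delta\}$ and $U=X$. Choose a compact symmetric set $A$ of genus at least $j+l$ with $\max_A\Phi\le b+\delta^2/4$, and let $B=A\setminus\pi^{-1}(O)$. During the time $[0,\delta]$, a trajectory starting in $B$ either falls below $b-\delta$ or stays in $F$. In both cases it ends in $\{\Phi\le b-\delta^2/4\}$. Hence $\genus(B)\le\genus(\eta(\delta,B))\le j-1$, and
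$$j+l\le\genus(A)\le\genus(B)+\genus(\overline O)\le j-1+\genus(K_b).$$
This proves \eqref{LS}.

\textbf{Step 3:} \emph{the case $m_0=0$.} Now $m_k^*=0$ for all $k$. So for every $m>0$ all the $b_j$ are negative critical values. By the last statement of Lemma \ref{L:coer}, $b_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Multiply $g$ by an even cut-off function with compact support which equals $1$ near $0$. This does not affect (g4$'$). The new nonlinearity, still called $g$, satisfies (g2$'$) and $|g(t)|\le C|t|$. It suffices to prove the theorem for it, because the solutions we find tend to $0$ uniformly.

\textbf{Step 1:} \emph{for each $\rho>0$ there is a critical point in $\{\Phi\le0,\ Y\le\rho\}$.} Suppose not. By \eqref{mu} and Proposition \ref{P:PS}(i), there are positive numbers $\delta_0$ and $\delta_a$, for $a>0$, such that
$$|d\Phi|\ge\delta_0\ \text{ on }\{\Phi\le0,\ \rho/2\le Y\le\rho\},\qquad|d\Phi|\ge\delta_a\ \text{ on }F_a=\{\Phi\le-a,\ Y\le\rho\}.$$
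Let $\eps=\delta_0(\log2)/8$. By Lemma \ref{L:coer}, there is $k$ larger than the genus of every compact symmetric subset of $\{\Phi\le-\eps\}$.

By (g4$'$) and Lemma \ref{L:rings}, for arbitrarily small $t$ there is a compact symmetric set $A=\{v_\xi\mid\xi\in\Sigma_k\}$ of genus at least $k$ on which $Q>m^{-2s/N}$ and $|v_\xi|\le t$. Thus $\max_A\Phi=-a<0$. By \eqref{Phi} and (g1), for $t$ small we have on $A$
$$Y<2m\frac VM\le2m\sup_{0<\tau\le t}\frac{G(\tau)}{\tau^2}\le\frac\rho2 .$$

Take the flow of Lemma \ref{L:flow} with $F=F_a$ and $U=X$, up to the time $\theta_*=2\eps/\delta_a$. A trajectory starting in $A$ which stays in $F_a$ loses at least $\eps$ in energy. A trajectory which leaves $F_a$ must first cross the region $\rho/2\le Y\le\rho$. By \eqref{speed} this takes a time at least $(\log2)/4$, so it also loses at least $\eps$. Therefore $\eta(\theta_*,A)\subset\{\Phi\le-\eps\}$. Since this set has genus at least $k$, we have a contradiction.

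\textbf{Step 2:} \emph{uniform smallness.} Step 1 provides solutions $(\mu_n,u_n)$ with $\mc L(u_n)\le0$ and $T(u_n)\to0$. By \eqref{mu} and Lemma \ref{L:weak}(i), $\mu_n\to0^+$.

The kernel $\mc K$ of $((-\Delta)^s+1)^{-1}$ is positive and belongs to $L^q(\R^N)$ for $1\le q<N/(N-2s)$, see \cite[Theorem 3.3]{FQT}. From $u_n=\mc K*\big((1-\mu_n)u_n+g(u_n)\big)$ we get $|u_n|\le C\,\mc K*|u_n|$. By Young's inequality, $\|u_n\|_{r'}\le C\|u_n\|_r$ whenever $0\le1/r-1/r'<2s/N$. After finitely many steps, $\|u_n\|_\infty\le C\|u_n\|_{2^*}\to0$.
\end{proof}

\section{Multiple normalized solutions with large energy}\label{S7}

\begin{proof}[Proof of Theorem \ref{T3}]
Denote by $Y_1=T/M^\kappa$ and $\pi_1$ the maps $Y$ and $\pi$ for $m=1$. We have
$$\Phi=m\Psi_\tau,\qquad\Psi_\tau=\frac\tau2Y_1-\frac VM,\qquad\tau=m^{-2s/N}.$$
Lemma \ref{L:flow} holds equally for $\Psi_\tau$, and \eqref{speed} holds for $Y_1$. Fix $0<\tau_-<\tau_+$, let $\tau\in(\tau_-,\tau_+)$, and fix $\rho>6/\tau_-$.

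\textbf{Step 1:} \emph{linking.} By Lemma \ref{L:weak}(iii), there is $n$, independent of $\tau$, such that
\begin{equation}\label{wall}
\Psi_\tau(u)\ge\frac{\tau_-\rho}2-1>2\qquad\text{if }Y_1(u)=\rho\text{ and }\Pi_n\pi_1u=0 .
\end{equation}
Let $\mc D=\{\xi\in\R^{n+1}\mid1\le|\xi|\le2\}$. Let $\Gamma$ be the set of odd continuous maps $\zeta:\mc D\to X$ such that
$$\Psi_{\tau_+}(\zeta)\le1\ \text{ on }\partial\mc D,\qquad Y_1(\zeta)<\rho\ \text{ for }|\xi|=1,\qquad Y_1(\zeta)>\rho\ \text{ for }|\xi|=2 .$$

This class is not empty. By (g6), $G(t)\to+\infty$ and $G^-$ is bounded, so Lemma \ref{L:theta} gives $\limsup_{t\to+\infty}\Theta(t)=+\infty$. By Lemma \ref{L:rings} with $k=n+1$ and a suitable large $t$, there is an odd family $(v_\xi)$ with $\Psi_{\tau_+}(v_\xi)<0$ and $Y_1(v_\xi)\ge ct^{4s/N}>\rho$. As $a\to0^+$, both $Y_1(av_\xi)$ and $\Psi_{\tau_+}(av_\xi)$ tend to $0$ uniformly in $\xi$, by (g1) and $|v_\xi|\le t$. So the functions $av_\xi$ with $a_0\le a\le1$ and $a_0$ small provide an element of $\Gamma$.

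For $\zeta\in\Gamma$, the set $\{|\xi|\le1\}\cup\{\xi\in\mc D\mid Y_1(\zeta(\xi))<\rho\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^{n+1}$. On its boundary $Y_1(\zeta)=\rho$. By the Borsuk--Ulam theorem, $\Pi_n\pi_1\zeta$ vanishes somewhere on this boundary. Hence, by \eqref{wall},
$$\sigma(\tau):=\inf_{\zeta\in\Gamma}\max_{\mc D}\Psi_\tau\circ\zeta\ge\frac{\tau_-\rho}2-1>2 .$$
The function $\sigma$ is nondecreasing, so it is differentiable almost everywhere.

\textbf{Step 2:} \emph{there is a $(PS)_{m\sigma(\tau)}$ sequence, which can be taken bounded if $\sigma'(\tau)$ exists.} We first choose $\zeta_i\in\Gamma$, $\eps_i\to0^+$ and $B\in(0,\infty]$ such that $\max\Psi_\tau\circ\zeta_i\to\sigma(\tau)$ and
\begin{equation}\label{mono}
Y_1(\zeta_i(\xi))\le B\qquad\text{whenever }\Psi_\tau(\zeta_i(\xi))\ge\sigma(\tau)-\eps_i .
\end{equation}
In general we take $B=\infty$. If $\sigma'(\tau)$ exists, we choose $\zeta_i$ with $\max\Psi_{\tau+\eps_i}\circ\zeta_i\le\sigma(\tau+\eps_i)+\eps_i$. Since $\Psi_{\tau+\eps_i}-\Psi_\tau=\eps_iY_1/2$, property \eqref{mono} then holds for large $i$ with $B=2\sigma'(\tau)+5$.

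Suppose that, for some $\delta\in(0,1)$, we have $|d\Psi_\tau|\ge\delta$ on
$$F=\{|\Psi_\tau-\sigma(\tau)|\le\delta,\ Y_1\le e^4B\}.$$
Apply Lemma \ref{L:flow} with this $F$ and $U=\{\Psi_\tau>1\}$. Since $\Psi_\tau\le\Psi_{\tau_+}$, the flow fixes $\zeta_i(\partial\mc D)$, so $\eta(1,\zeta_i)\in\Gamma$. Take $i$ so large that $\max\Psi_\tau\circ\zeta_i\le\sigma(\tau)+\delta/4$.

Points of $\zeta_i(\mc D)$ below the level $\sigma(\tau)-\eps_i$ stay below it. The other points remain in $\{Y_1\le e^4B\}$ up to time $1$, by \eqref{mono} and \eqref{speed}. They therefore reach $\{\Psi_\tau\le\sigma(\tau)-\delta/4\}$. This contradicts the definition of $\sigma(\tau)$, and Step 2 follows.

\textbf{Step 3:} \emph{conclusion.} Take $\rho=\rho_j\to\infty$, and call $\sigma_j$ the corresponding functions. Then $\sigma_j(\tau)\to\infty$. For almost every $\tau\in(\tau_-,\tau_+)$ all the $\sigma_j$ are differentiable at $\tau$, so there is a bounded $(PS)_{m\sigma_j(\tau)}$ sequence for each $j$. Under (g7) this is true for every $\tau$, by Proposition \ref{P:PS}(iii).

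For large $j$, parts (i) and (ii) of Proposition \ref{P:PS} give a solution $(\mu_j,u_j)$ with $\mc L(u_j)=m\sigma_j(\tau)$ and $\mu_j\ge c\sigma_j(\tau)-C$. Countably many intervals $(\tau_-,\tau_+)$ cover $(0,\infty)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $\Theta$ is bounded, then $m_0>0$ and there is no solution for small $m$, by Proposition \ref{P:thr}. Assume now that $\Theta$ is unbounded.

In case (A), Lemma \ref{L:theta} shows that $\Theta$ is bounded on $[\eps,\infty)$ for each $\eps>0$. So (g4$'$) holds and Theorem \ref{T2} applies. In case (C), Theorem \ref{T3} applies.

In case (B), let $g_n$ be the odd function equal to $g(\min\{t,t_n\})$ for $t\ge0$. It is bounded, so it satisfies (g2$'$), and its function $\Theta$ agrees with that of $g$ on $(0,t_n]$. By Theorem \ref{T1}(iii), its threshold $m_0$ tends to $0$ as $n\to\infty$. Given $m$ and $k$, Theorem \ref{T1}(i) thus provides $k$ pairs of solutions for $g_n$ when $n$ is large.

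Let $(\mu,u)$ be one of them, and test the equation with $(u-t_n)^+$. The kinetic term is nonnegative, so
$$\mu\int_{\R^N}u\,(u-t_n)^+\le g(t_n)\int_{\R^N}(u-t_n)^+\le0 .$$
Hence $u\le t_n$, and likewise $u\ge-t_n$. So $(\mu,u)$ is a solution of the original problem. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
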